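\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Quasihyperbolic John domains and uniform domains]{A short proof of the characterization of uniform domains in doubling length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Guo, Huang and Wang [arXiv 2025] characterized the uniform domains of a doubling length space in two ways: by linear local connectivity (LLC) together with ball separation, and by LLC-1 together with the quasihyperbolic John condition. Their proof rests on a long comparison of the lengths of two quasihyperbolic geodesics with nearby end points.

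We give a short, self-contained proof which needs no such comparison. In a quasihyperbolic John domain, a curve at distance $t$ from the boundary can be pushed to distance $2t$ while its diameter grows by at most a fixed multiple of $t$. Summing a geometric series then bounds the length of a geodesic by a multiple of the diameter of any curve with the same end points. The characterization of inner uniform domains due to Guo, Huang and Wang follows as well. We also observe that, in this generality, uniformity implies LLC-2 for balls centered on the boundary, but not for arbitrary balls.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about recognizing uniform domains from the behavior of their quasihyperbolic geodesics. Throughout, $(X,d)$ is a length space, $\Omega\subsetneq X$ is a domain, and $d_\Omega(z)=d(z,\partial\Omega)$. We write $\ell(\gamma)$ for the length of a curve $\gamma$, and $\gamma[u,v]$ for its part between $u$ and $v$. The \emph{inner distance} $\sigma(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$ in $\Omega$.

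\begin{defn}\label{def:uniform}
Let $c\ge1$. A rectifiable curve $\gamma\subset\Omega$ from $x$ to $y$ is a \emph{double $c$-cone curve} if
\begin{equation}\label{eq:cone}
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_\Omega(z)\qquad\text{for all }z\in\gamma .
\end{equation}
Such a curve is \emph{$c$-uniform} if also $\ell(\gamma)\le c\,d(x,y)$, and \emph{$c$-inner uniform} if also $\ell(\gamma)\le c\,\sigma(x,y)$. The domain is \emph{$c$-uniform}, or \emph{$c$-inner uniform}, if any two of its points are the ends of a curve of that type.
\end{defn}

Uniform domains go back to Martio and Sarvas \cite{MS}. Since the work of Gehring and Osgood \cite{GO}, they have been studied through the \emph{quasihyperbolic distance} of Gehring and Palka \cite{GP},
\[
k(x,y)=\inf_\gamma\ell_k(\gamma),\qquad \ell_k(\gamma)=\int_\gamma\frac{ds}{d_\Omega},
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. A curve attaining the infimum is a \emph{quasihyperbolic geodesic}, and then so are its subcurves. We say that $(\Omega,k)$ is \emph{geodesic} if the infimum is always attained.

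\begin{defn}\label{def:geodesic conditions}
The domain $\Omega$ is \emph{quasihyperbolic $c$-John} if \eqref{eq:cone} holds for all its quasihyperbolic geodesics. It satisfies the \emph{$c$-ball separation condition} if, whenever $z$ lies on a quasihyperbolic geodesic from $x$ to $y$, the inner ball $B_\sigma(z,c\,d_\Omega(z))$ meets every curve from $x$ to $y$ in $\Omega$.
\end{defn}

\begin{defn}\label{def:LLC}
Let $c\ge1$. Consider the following conditions, each required for all $p\in\partial\Omega$ and $r>0$.
\begin{description}
\item[$c$-LLC-1] Any two points of $\Omega\cap B(p,r)$ are the ends of a curve in $\Omega\cap B(p,cr)$.
\item[$c$-LLC-2] Any two points of $\Omega\setminus\overline B(p,r)$ are the ends of a curve in $\Omega\setminus\overline B(p,r/c)$.
\end{description}
If both hold, $\Omega$ is \emph{$c$-LLC}. Other centers $p$ are treated in Remark \ref{rem:centers} and Proposition \ref{prop:centers}.
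\end{defn}

\begin{defn}\label{def:doubling}
The space $X$ is \emph{$Q$-doubling} if, for every $r>0$, no ball of radius $r$ contains more than $Q$ points with mutual distances at least $r/2$.
\end{defn}

For Euclidean domains, Bonk, Heinonen and Koskela \cite{BHK} described uniformity in terms of LLC and the Gromov hyperbolicity of $k$. Zhou and Ponnusamy \cite{ZP} showed that Gromov hyperbolic John spaces are quasihyperbolic John, and deduced a characterization of uniformity in the presence of an Ahlfors regular measure. The next two theorems involve no measure. In both, the constants in each condition can be bounded in terms of $Q$ and the constants in any other one. The first is due to Guo, Huang and Wang.

\begin{Thm}[{\cite[Theorems 6.1 and 6.3]{GHW}}]\label{thm:inner}
Assume that the length space $X$ is $Q$-doubling and that $(\Omega,k)$ is geodesic. These properties of $\Omega$ are quantitatively equivalent:
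\begin{enumerate}
\item $c$-inner uniformity;
\item $c_0$-LLC-2 together with the $c_1$-ball separation condition;
\item the quasihyperbolic $c_3$-John condition.
\end{enumerate}
\end{Thm}

The second, due to Gao, Guo, Huang and Wang, is our main subject.

\begin{Thm}[{\cite[Theorem 1.8]{GGHW}}]\label{thm:uniform}
Assume that the length space $X$ is $Q$-doubling and that $(\Omega,k)$ is geodesic. These properties of $\Omega$ are quantitatively equivalent:
\begin{enumerate}
\item $c$-uniformity;
\item $c_0$-LLC together with the $c_1$-ball separation condition;
\item $c_2$-LLC-1 together with the quasihyperbolic $c_3$-John condition.
\end{enumerate}
\end{Thm}

The difficulty in both theorems is to bound the length of a geodesic, since \eqref{eq:cone} does not by itself prevent a curve from travelling far and returning close to its starting point. In \cite{GHW} the bound comes from the deep theorem that ball separation implies the Gehring--Hayman inequality. In \cite{GGHW} it comes from a comparison of the lengths of geodesics with nearby end points \cite[Lemma 3.2]{GGHW}. That lemma is proved by contradiction, with a family of auxiliary geodesics at widely separated scales and an iterated pigeonhole argument, and a second pigeonhole argument leads from it to the theorem. The recent nonlinear extension by Gao and He \cite{GH} relies on the same comparison and on the results of \cite{GHW}. This suggests the following question.

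\begin{Ques}\label{ques}
Can the length of a quasihyperbolic geodesic be bounded directly from the quasihyperbolic John condition, without comparing different geodesics?
\end{Ques}

We answer it with a direct proof of the estimate below, and so obtain short and complete proofs of Theorems \ref{thm:inner} and \ref{thm:uniform}. The estimate is implicit in \cite{GGHW}; our contribution is the proof.

\begin{thm}\label{thm:diam}
Assume that the length space $X$ is $Q$-doubling, that $(\Omega,k)$ is geodesic, and that $\Omega$ is quasihyperbolic $c$-John. There is $C=C(c,Q)$ such that
\[
\ell(\gamma)\le C\diam\alpha
\]
whenever $\gamma$ is a quasihyperbolic geodesic and $\alpha$ is a curve in $\Omega$ with the same end points.
\end{thm}

The idea is to improve $\alpha$ instead of analyzing $\gamma$. Given a curve at distance at least $t$ from $\partial\Omega$, we take closely spaced points on it, move each one to distance at least $4ct$ from $\partial\Omega$, and join consecutive new points by geodesics. The new curve stays at distance at least $2t$ from $\partial\Omega$, and the diameter has grown by at most $Kt$, where $K=K(c)$. The points are chosen afresh at each repetition, so $K$ never deteriorates and the errors form a geometric series. We end with a curve whose diameter is controlled by its distance from $\partial\Omega$, and one application of the doubling condition finishes the proof of Theorem \ref{thm:diam}.

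Modifying a curve scale by scale with summable errors is a familiar device; it appears, for example, in Mackay's construction of quasi-arcs \cite{Mac}. We do not know of an earlier use of it for the present problem. The other ingredients, Lemmas \ref{lem:local}, \ref{lem:count} and \ref{lem:John}, are essentially known, and are credited where they are stated. We prove them too, so that no outside result is needed.

\begin{rem}\label{rem:centers}
The definition of LLC in \cite{GGHW} does not specify where the balls are centered. If centers inside $\Omega$ are allowed, then one assertion of Theorems \ref{thm:inner} and \ref{thm:uniform} is false, namely that (inner) uniform domains are LLC-2. Indeed, $\Omega=(0,\infty)$ is $1$-uniform in $X=\mathbb R$ and $(\Omega,k)$ is geodesic, but $\Omega\setminus\overline B(2,1)$ is disconnected. This is the reason for our choice in Definition \ref{def:LLC}. By the next proposition, nothing else in Theorem \ref{thm:uniform} depends on that choice.
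\end{rem}

Call $X$ \emph{$\lambda$-annularly connected}, $\lambda>1$, if any two points at the same distance $s>0$ from a point $p$ are the ends of a curve in $B(p,\lambda s)\setminus B(p,s/\lambda)$. The spaces $\mathbb R^n$, $n\ge2$, are examples. A connectivity hypothesis with a similar role occurs in \cite{BH}.

\begin{prop}\label{prop:centers}
Let the centers in Definition \ref{def:LLC} range over $X$, or over $\Omega$. Then, in Theorem \ref{thm:uniform}, we still have {\rm(2)} $\Rightarrow$ {\rm(3)} $\Leftrightarrow$ {\rm(1)}, and {\rm(1)} still implies LLC-1 and ball separation, all quantitatively. If $X$ is $\lambda$-annularly connected, then {\rm(1)} also implies $4c\lambda^2$-LLC-2, so that the three conditions are equivalent.
\end{prop}

\medskip
\textbf{Structure.} Section \ref{sec:elementary} records two elementary lemmas. Section \ref{sec:proofs} contains the pushing construction and the proofs of the theorems. The auxiliary lemmas and Proposition \ref{prop:centers} are proved in the appendix.

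\smallskip
\textbf{Notations.} From now on, $X$ is a $Q$-doubling length space and $(\Omega,k)$ is geodesic. Open and closed balls for $d$ are written $B(p,r)$ and $\overline B(p,r)$, and diameters refer to $d$. ``Geodesic'' means quasihyperbolic geodesic, possibly reduced to a point. As in \cite{GGHW}, $\gamma_{xy}$ denotes any geodesic from $x$ to $y$, and $\Gamma_{xy}(\Omega)$ is the family of all curves from $x$ to $y$ in $\Omega$.

\section{Elementary estimates}\label{sec:elementary}

The function $d_\Omega$ is $1$-Lipschitz, so it is at most $d_\Omega(u)+s$ at arc length $s$ from an end point $u$ of a curve. Integrating along a geodesic from either end gives the standard estimate
\begin{equation}\label{eq:basic}
\ell(\gamma_{uv})\le\bigl(e^{k(u,v)}-1\bigr)\min\{d_\Omega(u),d_\Omega(v)\}.
\end{equation}
In particular,
\begin{equation}\label{eq:ratio}
d_\Omega(u)\le e^{k(u,v)}d_\Omega(v).
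\end{equation}

The first lemma handles nearby points; compare \cite[Lemma 2.2]{GHW}.

\begin{lem}\label{lem:local}
If $u,v\in\Omega$ and $d(u,v)<\frac12d_\Omega(u)$, then
\[
k(u,v)\le\frac{2d(u,v)}{d_\Omega(u)}<1\qquad\text{and}\qquad\ell(\gamma_{uv})\le4d(u,v).
\]
\end{lem}

The second is the counting argument commonly used to pass from diameters to lengths; see \cite{MS,LSW}. The doubling condition enters the paper only through this lemma.

\begin{lem}\label{lem:count}
Let $A\ge1$, $t>0$ and $\beta\in\Gamma_{uv}(\Omega)$. If $d_\Omega\ge t$ on $\beta$ and $\diam\beta\le At$, then
\[
k(u,v)\le N(A):=Q^{\log_2(8A)}.
\]
\end{lem}

\section{Proofs of the main results}\label{sec:proofs}

A uniform curve has to satisfy the cone condition and a length bound. For geodesics, the cone condition is supplied by the following lemma, proved in the appendix. Case (a) is essentially due to Gehring and Osgood \cite{GO}, and case (b) corresponds to \cite[Lemma 6.2]{GHW}.

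\begin{lem}\label{lem:John}
Suppose that either
\begin{enumerate}
\item[(a)] $\Omega$ is $c$-inner uniform, or
\item[(b)] $\Omega$ is $c_0$-LLC-2 and satisfies the $c_1$-ball separation condition.
\end{enumerate}
Then $\Omega$ is quasihyperbolic $c_3$-John, with $c_3=c_3(c)$ in case {\rm(a)} and $c_3=c_3(c_0,c_1,Q)$ in case {\rm(b)}.
\end{lem}

We turn to the length bound, whose proof does not use Lemma \ref{lem:John}.

\subsection{A pushing lemma}

If $\Omega$ is quasihyperbolic $c$-John, every geodesic $\gamma=\gamma_{uv}$ satisfies
\begin{equation}\label{eq:two}
\ell(\gamma)\le2c\max_\gamma d_\Omega
\qquad\text{and}\qquad
\min_\gamma d_\Omega\ge\frac1{2c}\min\{d_\Omega(u),d_\Omega(v)\}.
\end{equation}
The first inequality follows from \eqref{eq:cone} at the point which bisects the length of $\gamma$. For the second, each $z\in\gamma$ is within $c\,d_\Omega(z)$ of an end point, and at that end point $d_\Omega$ is at most $(1+c)d_\Omega(z)\le 2c\,d_\Omega(z)$.

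\begin{lem}\label{lem:push}
Let $\Omega$ be quasihyperbolic $c$-John, and put $K=8c\,(2c+e^{33c^3})$. Suppose that $t>0$ and $\beta\in\Gamma_{uv}(\Omega)$ satisfy
\[
d_\Omega\ge t\ \text{ on }\beta\qquad\text{and}\qquad\min\{d_\Omega(u),d_\Omega(v)\}\ge4ct.
\]
Then there is $\beta'\in\Gamma_{uv}(\Omega)$ such that
\[
d_\Omega\ge2t\ \text{ on }\beta'\qquad\text{and}\qquad\diam\beta'\le\diam\beta+Kt.
\]
\end{lem}

\begin{proof}
Put $T=4ct$. Choose points $u=w_0,w_1,\dots,w_n=v$ on $\beta$ with $d(w_{i-1},w_i)<t/2$. Follow a geodesic from $w_i$ to $u$, and let $z_i$ be its first point with $d_\Omega(z_i)\ge T$. Such a point exists because $d_\Omega(u)\ge T$, and we have $z_0=u$ and $z_n=v$. Let $\beta'$ be the concatenation of geodesics $\gamma_i=\gamma_{z_{i-1}z_i}$, $1\le i\le n$. By \eqref{eq:two}, $d_\Omega\ge T/(2c)=2t$ on $\beta'$.

To estimate the diameter, we first note that
\begin{equation}\label{eq:move}
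d(w_i,z_i)\le2cT\qquad\text{and}\qquad k(w_i,z_i)\le16c^3 .
\end{equation}
This is trivial if $z_i=w_i$. Otherwise $d_\Omega(z_i)=T$, and $d_\Omega\le T$ on the geodesic followed from $w_i$ to $z_i$. By \eqref{eq:two}, this geodesic has length at most $2cT$, and $d_\Omega\ge t/(2c)$ on it. Its quasihyperbolic length is thus at most $4c^2T/t=16c^3$, which proves \eqref{eq:move}.

Next, we claim that
\begin{equation}\label{eq:link}
\ell(\gamma_i)\le e^{33c^3}T .
\end{equation}
If $z_{i-1}=w_{i-1}$ and $z_i=w_i$, then $\ell(\gamma_i)\le2t$ by Lemma \ref{lem:local}. Otherwise $d_\Omega=T$ at one end of $\gamma_i$. Since \eqref{eq:move} and Lemma \ref{lem:local} give $k(z_{i-1},z_i)\le32c^3+1\le33c^3$, the claim then follows from \eqref{eq:basic}.

By \eqref{eq:move} and \eqref{eq:link}, every point of $\beta'$ is within $(2c+e^{33c^3})T=Kt/2$ of $\beta$. Hence $\diam\beta'\le\diam\beta+Kt$.
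\end{proof}

\subsection{Proofs of Theorems \ref{thm:diam}, \ref{thm:uniform} and \ref{thm:inner}}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Let $\gamma=\gamma_{xy}$, $\alpha\in\Gamma_{xy}(\Omega)$ and $r=\diam\alpha$. We show that
\[
\ell(\gamma)\le3e^Nr,\qquad\text{where } N=N(6c^2+K)\ge1.
\]
If $d_\Omega(x)>2r$, then $\ell(\gamma)\le4r$ by Lemma \ref{lem:local}. So we may assume that $d_\Omega(x)\le2r$, and also that $\ell(\gamma)>2r$.

Take $u,v\in\gamma$ with $\ell(\gamma[x,u])=\ell(\gamma[v,y])=r$. By \eqref{eq:cone}, both $d_\Omega(u)$ and $d_\Omega(v)$ are at least $r/c$. The curve
\[
\beta=\gamma[u,x]\cup\alpha\cup\gamma[y,v]\in\Gamma_{uv}(\Omega)
\]
has diameter at most $3r$. Put $t_j=2^{-j}r/(2c^2)$, so that $4ct_j\le r/c$ for all $j\ge1$. Since $\beta$ is compact, $d_\Omega\ge t_m$ on $\beta$ for some $m\ge1$. Starting from $\beta$, apply Lemma \ref{lem:push} with $t=t_m,t_{m-1},\dots,t_1$ in turn. The result is a curve in $\Gamma_{uv}(\Omega)$ on which $d_\Omega\ge t_0$, and whose diameter is at most
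\[
3r+K(t_1+\dots+t_m)\le(6c^2+K)\,t_0 .
\]
Lemma \ref{lem:count} gives $k(u,v)\le N$. As $d_\Omega(u)\le d_\Omega(x)+r\le3r$, we conclude from \eqref{eq:basic} that
\[
\ell(\gamma)=2r+\ell(\gamma[u,v])\le2r+3r(e^N-1)\le3e^Nr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(1) $\Rightarrow$ (2): Let $\alpha$ be a $c$-uniform curve from $x$ to $y$. If $p\in X$ and $x,y\in B(p,r)$, then $\ell(\alpha)<2cr$, and so $\alpha\subset B(p,(c+1)r)$. Suppose instead that $p\in\partial\Omega$ and $x,y\notin\overline B(p,r)$. Each $z\in\alpha$ is within $c\,d_\Omega(z)\le c\,d(z,p)$ of $x$ or $y$, whence $r<(c+1)d(z,p)$. Thus $\Omega$ is $(c+1)$-LLC.

Since $d\le\sigma$, Lemma \ref{lem:John}(a) applies, and $\Omega$ is quasihyperbolic $c_3$-John. Hence, for $z\in\gamma_{xy}$, the ball $B_\sigma(z,2c_3d_\Omega(z))$ contains $x$ or $y$. This gives the $2c_3$-ball separation condition.

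\smallskip
(2) $\Rightarrow$ (3): Apply Lemma \ref{lem:John}(b), and take $c_2=c_0$.

\smallskip
(3) $\Rightarrow$ (1): Every geodesic $\gamma_{xy}$ is a double $c_3$-cone curve, so only its length needs to be bounded. If $d(x,y)<\frac12d_\Omega(x)$, then $\ell(\gamma_{xy})\le4d(x,y)$ by Lemma \ref{lem:local}. Otherwise there is $p\in\partial\Omega$ with $d(x,p)<3d(x,y)$. Then $x,y\in B(p,4d(x,y))$, and LLC-1 provides $\alpha\in\Gamma_{xy}(\Omega)$ with $\diam\alpha\le8c_2d(x,y)$. By Theorem \ref{thm:diam},
\[
\ell(\gamma_{xy})\le8c_2\,C(c_3,Q)\,d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
The derivations of LLC-2 and ball separation above use only inner uniformity, so (1) implies (2). By Lemma \ref{lem:John}(b), (2) implies (3). Finally, $\diam\alpha\le\ell(\alpha)$ for every curve $\alpha$. Under (3), Theorem \ref{thm:diam} therefore gives $\ell(\gamma_{xy})\le C\sigma(x,y)$, and (1) follows.
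\end{proof}

\appendix

\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:local}]
As $X$ is a length space, $u$ and $v$ are joined in $X$ by curves of length $L<\frac12d_\Omega(u)$, with $L$ arbitrarily close to $d(u,v)$. On such a curve $d_\Omega\ge\frac12d_\Omega(u)$. It therefore misses $\partial\Omega$, lies in $\Omega$, and has quasihyperbolic length at most $2L/d_\Omega(u)$. This proves the first estimate. The second follows from \eqref{eq:basic}, because $e^s-1\le2s$ for $0\le s\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $n$ be the integer part of $k(u,v)$. By Lemma \ref{lem:local}, $k(u,\cdot)$ is continuous, so there are $z_0,\dots,z_n\in\beta$ with $k(u,z_j)=j$. For $i\ne j$ we have $k(z_i,z_j)\ge1$, and hence $d(z_i,z_j)\ge t/2$ by the same lemma.

Taking a maximal separated subset, we see that each ball is covered by at most $Q$ balls of half its radius. So $\beta\subset B(u,2At)$ is covered by at most $Q^m$ balls of radius $t$, where $m=\lceil\log_2(2A)\rceil$. Each of them contains at most $Q$ of the points $z_j$. Thus $k(u,v)\le n+1\le Q^{m+1}\le N(A)$.
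\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:John}]
We use the dyadic subdivision of Gehring and Osgood \cite{GO} in both cases; compare also \cite[Theorem 1.2]{ZP}. For $t>0$, call a geodesic $\gamma_{uv}$ \emph{$t$-flat} if
\[
\min\{d_\Omega(u),d_\Omega(v)\}\ge t\qquad\text{and}\qquad d_\Omega\le2t\ \text{ on }\gamma_{uv}.
\]
A $t$-flat geodesic has length at most $2t\kappa$, where $\kappa=k(u,v)$. We first show that $\kappa\le M$, with $M$ depending only on the data.

\smallskip
\textbf{Case (a).} Let $\alpha$ be a $c$-inner uniform curve from $u$ to $v$. Then $\ell(\alpha)\le c\,\ell(\gamma_{uv})\le2ct\kappa$. If $z\in\alpha$ is at arc length $s$ from the nearer end of $\alpha$, then $s\le c\,d_\Omega(z)$ and $t\le d_\Omega(z)+s$, so $s+t\le3c\,d_\Omega(z)$. Therefore
\[
\kappa\le\ell_k(\alpha)\le2\int_0^{ct\kappa}\frac{3c\,ds}{s+t}=6c\log(1+c\kappa)\le6c\sqrt{c\kappa},
\]
and we may take $M=36c^3$.

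\smallskip
\textbf{Case (b).} Let $z\in\gamma_{uv}$. Choose $p\in\partial\Omega$ with $d(z,p)<2d_\Omega(z)$, and put $R=(c_1+2)d_\Omega(z)$. The ball $B(p,R)$ contains $B_\sigma(z,c_1d_\Omega(z))$, so it meets every curve in $\Gamma_{uv}(\Omega)$. By LLC-2, one of $u,v$ lies in $\overline B(p,c_0R)$. Hence
\[
\min\{d(z,u),d(z,v)\}\le b\,d_\Omega(z),\qquad\text{where } b=c_0(c_1+2)+2 .
\]
This has two consequences. First, $t\le(b+1)d_\Omega(z)$, so $d_\Omega\ge t/(2b)$ on $\gamma_{uv}$. Second, the connected set $\gamma_{uv}$ is covered by $\overline B(u,2bt)$ and $\overline B(v,2bt)$, so these balls meet and $\diam\gamma_{uv}\le8bt$. By Lemma \ref{lem:count}, we may take $M=N(16b^2)$.

\smallskip
Now let $\gamma=\gamma_{xy}$ be any geodesic, and let $w$ maximize $d_\Omega$ on $\gamma$. By symmetry, it is enough to verify \eqref{eq:cone} for $z\in\gamma[x,w]$. Put $t_j=2^jd_\Omega(x)$, and let $n\ge0$ satisfy $t_n\le d_\Omega(w)<t_{n+1}$. For $0\le j\le n$ let $x_j$ be the first point of $\gamma$ with $d_\Omega(x_j)=t_j$, and put $x_{n+1}=w$. The geodesic $\gamma[x_j,x_{j+1}]$ is $t_j$-flat, so it has quasihyperbolic length at most $M$ and length at most $2Mt_j$. For $z\in\gamma[x_j,x_{j+1}]$ we obtain, using \eqref{eq:ratio} in the last step,
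\[
\ell(\gamma[x,z])\le2M(t_0+\dots+t_j)\le4Mt_j\le4Me^Md_\Omega(z).
\]
Thus the lemma holds with $c_3=4Me^M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centers}]
If either LLC condition holds with constant $c$ for centers in $\Omega$, then it holds with constant $2c$ for centers $p\in\partial\Omega$: given $r$ and the two points, replace $p$ by a sufficiently close point of $\Omega$. So each of (2) and (3) still implies (1). In the proof of Theorem \ref{thm:uniform} we showed that (1) implies LLC-1 for all centers in $X$, the quasihyperbolic John condition and ball separation. This proves the first assertion.

Now let $X$ be $\lambda$-annularly connected. Let $p\in X$, let $\alpha$ be a $c$-uniform curve with both ends outside $\overline B(p,r)$, and put $s=r/(3c\lambda)$. If $\alpha$ misses $\overline B(p,s)$, we keep it. Otherwise, let $u$ and $v$ be its first and last points in $\overline B(p,s)$. Then $d(p,u)=d(p,v)=s$, and \eqref{eq:cone} gives $d_\Omega(u)\ge(r-s)/c\ge2\lambda s$. Since $X$ is a length space,
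\[
B(p,\lambda s)\subset B(u,d_\Omega(u))\subset\Omega .
\]
We may therefore replace $\alpha[u,v]$ by a curve in $B(p,\lambda s)\setminus B(p,s/\lambda)$ without leaving $\Omega$. In both cases the resulting curve misses $B(p,s/\lambda)$, which contains $\overline B(p,r/(4c\lambda^2))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BH} S. M. Buckley and D. A. Herron, \emph{Uniform spaces and weak slice spaces}, Conform. Geom. Dyn. \textbf{11} (2007), 191--206.

\bibitem{GGHW} S.-J. Gao, C.-Y. Guo, M. Huang and X. Wang, \emph{Characterizations of quasihyperbolic John domains and uniform domains in metric spaces}, arXiv preprint, December 2025.

\bibitem{GH} S.-J. Gao and M. He, \emph{Characterizations of $\varphi$-inner uniform domains and $\varphi$-uniform domains in metric spaces}, arXiv:2610.39574.

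\bibitem{GO} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{GP} F. W. Gehring and B. P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{GHW} C.-Y. Guo, M. Huang and X. Wang, \emph{Gromov hyperbolicity III: An improved geometric characterization and its applications}, arXiv:2509.10403.

\bibitem{LSW} Y. Li, Y. Sheng and Z. Wang, \emph{Equivalent characterizations of John and uniform domains in doubling metric spaces}, arXiv:2607.05812.

\bibitem{Mac} J. M. Mackay, \emph{Existence of quasi-arcs}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3975--3981.

\bibitem{MS} O. Martio and J. Sarvas, \emph{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1979), 383--401.

\bibitem{ZP} Q. Zhou and S. Ponnusamy, \emph{Gromov hyperbolic John is quasihyperbolic John I}, arXiv:2111.13797.

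\end{thebibliography}

\end{document}
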